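# Orbifold finiteness by covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey proved that closed Riemannian $n$-orbifolds with sectional curvature and volume bounded below and diameter bounded above fall into finitely many orbifold homeomorphism types. His proof combines the Perelman–Kapovitch stability theorem with an equivariant stability theorem. We give a short proof in which all of the equivariant convergence theory is replaced by elementary covering space theory.

## 1. Introduction

As in [H1, H2], orbifolds are smooth and their local groups act effectively. Mirrors are allowed, and neither orientability nor a manifold cover is assumed. Closed orbifolds are compact and connected. An *orbifold homeomorphism* is a homeomorphism of underlying spaces that lifts locally to equivariant homeomorphisms of charts.

**Theorem A (Harvey).** *For any $n$, $k$, $D$ and $v>0$, there are only finitely many closed Riemannian $n$-orbifolds with $\sec\ge k$, $\operatorname{diam}\le D$ and $\operatorname{vol}\ge v$, up to orbifold homeomorphism.*

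The case $n\le 1$ is trivial, so we assume $n\ge2$.

### Previous results

For manifolds, the theorem is due to Grove, Petersen and Wu [GPW] when $n\neq3$. It follows in all dimensions from Perelman's stability theorem (see [K]). Proctor and Stanhope [PS] proved it for 2-orbifolds, and Proctor [Pr] for orbifolds with isolated singularities. The only proof of the general case known to me is Harvey's [H1], published in [H2]. It has four steps.

1. List the possible local representations, and apply stability to a family of extremal subsets, one for each representation.
2. Extend orbifold charts over conical neighbourhoods whose size is uniform along a convergent sequence.
3. Take equivariant Gromov–Hausdorff limits of these charts to obtain charts on the limit space.
4. Compare the charts by an equivariant stability theorem. That theorem is the other main result of [H2], and it rests on a further theorem about transformation groups.

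### What is new

We apply stability once, to a single subset, and dispense with steps 2–4. We construct no charts on the limit space and need no control on the size of any chart.

For an $n$-orbifold $O$, write $|O|$ for the underlying space and $\Gamma_x\subset \mathrm O(n)$ for the local group at $x$. Put

$$E=\{x\in|O| : \operatorname{codim}\operatorname{Fix}(\Gamma_x)\ge2\},\qquad r(x)=|\Gamma_x\cap \mathrm{SO}(n)|.$$

The *strata* of $O$ are the connected components of the level sets of $x\mapsto|\Gamma_x|$. Primes denote the same objects for a second orbifold $O'$. The following purely topological statement replaces the equivariant theory.

**Theorem B.** *Let $O$ and $O'$ be $n$-orbifolds, and let $h\colon(|O|,E)\to(|O'|,E')$ be any homeomorphism of pairs.*

*(a) The function $r'\circ h$ is constant on each stratum of $O$.*

*(b) If $r'\circ h=r$, then $h$ is an orbifold homeomorphism.*

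Stability leaves finitely many pairs $(|O|,E)$, and volume comparison bounds $r$. Theorem A then follows from Theorem B by the pigeonhole principle.

The one deep input, which we do not reprove, is the stability theorem in the form published by Kapovitch in 2007. It is a special case of the theorem used in step 1 above, and it says nothing about charts or groups. No result of [H1] or [H2] is used.

Part (b) rests on two classical ideas. A branched covering is determined by its unbranched part (Fox [F]), and the orbifold fundamental group is determined by the strata of codimension at most two (Haefliger and Quach Ngoc Du [HQ]; see also [W, Theorem 5.5]). Related double covers appear in [HS] and [L]. The contribution here is to show that these ideas, together with part (a), suffice for Theorem A.

## 2. Charts as ordinary coverings

Every $x\in|O|$ has arbitrarily small *linear charts* $\varphi\colon B\to|O|$. Here $B\subset\mathbb R^n$ is an open ball about $0$, the group $\Gamma=\Gamma_x$ acts orthogonally, $\varphi(0)=x$, and $\varphi$ identifies $B/\Gamma$ with an open set. The local group at $\varphi(z)$ is the stabilizer $\Gamma_z$. In particular, the stratum of $x$ meets $\varphi(B)$ in $\varphi(B\cap\operatorname{Fix}\Gamma)$.

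The points of $B$ with a given stabilizer $H$ form the complement of finitely many linear subspaces in $B\cap\operatorname{Fix}H$. This set has finitely many components, and each maps into one stratum. Hence *a compact orbifold has finitely many strata*.

Let $\mathcal S$ be the finite family of subspaces $\operatorname{Fix}H$, for $H\le\Gamma$, that have codimension at least two. Then $\varphi^{-1}(E)=B\cap\bigcup\mathcal S$, so $E$ is closed. For open $V\subset B$ put $V^\circ=V\setminus\bigcup\mathcal S$. We use two standard facts, obtained by putting paths and discs in general position.

* **(G1)** If $V$ is connected, then $V^\circ$ is connected and dense in $V$.
* **(G2)** The group $\pi_1(B^\circ)$ is normally generated by meridians. A *meridian* is an arbitrarily small circle about $z$ in the plane $z+L^\perp$, where $L\in\mathcal S$ has codimension two and $z\in B\cap L$ lies on no other member of $\mathcal S$.

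Outside $E$, each local group is trivial or generated by one reflection. So $M=|O|\setminus E$ is a topological manifold with boundary, and its boundary consists of the mirror points.

Form $\widehat M$ from the orientation double cover of $M$ by identifying the two points over each boundary point. Let $\sigma$ be the involution of $\widehat M$ that exchanges orientations. *Both $\widehat M$ and $\sigma$ depend only on the topological space $M$.*

**Lemma 1.** *Let $V\subset B$ be open, connected and $\Gamma$-invariant, and put $G=\Gamma\cap\mathrm{SO}(n)$. Let $Y$ be any component of the part of $\widehat M$ over $\varphi(V^\circ)$. Then $\varphi|_{V^\circ}$ lifts to a regular covering $p\colon V^\circ\to Y$ with deck group $G$. Moreover:*

*(i) The elements of $\Gamma$, acting on $V^\circ$, are exactly the homeomorphisms $\gamma$ of $V^\circ$ with $p\gamma\in\{p,\sigma p\}$.*

*(ii) Each $y\in\varphi(V)$ has a neighbourhood $U_y$ such that all loops in $Y$ lying over $U_y$, with a given base point, have monodromy in one subgroup of $G$ of order $r(y)$.*

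*Proof.* Orient $V$. If $z\in V^\circ$ has trivial stabilizer, let $p(z)$ be $\varphi(z)$ with the orientation pushed forward from $z$. Otherwise let $p(z)$ be the unique point over $\varphi(z)$. Near a point of the second kind, $\varphi$ is the fold $(u,t)\mapsto(u,|t|)$, whose two sides induce opposite orientations. Hence $p\colon V^\circ\to\widehat M$ is a local homeomorphism. By construction,

$$p\gamma=p\quad(\gamma\in G),\qquad p\gamma=\sigma p\quad(\gamma\in\Gamma\setminus G).$$

The fibres of $p$ are the $G$-orbits. Indeed, if $p(w)=p(z)$, then $w=\gamma z$ for some $\gamma\in\Gamma$. If $\gamma\notin G$, then $\sigma p(z)=p(z)$, so a reflection $s\in\Gamma$ fixes $z$, and $w=\gamma s z$ with $\gamma s\in G$. Since $G$ acts freely on $V^\circ$, the map $p$ is a regular covering with deck group $G$ onto a connected open set $Y_0$.

The part of $\widehat M$ over $\varphi(V^\circ)$ is $Y_0\cup\sigma Y_0$. These two sets are equal if $\Gamma\ne G$ and disjoint if $\Gamma=G$. Reversing the orientation of $V$ replaces $p$ by $\sigma p$, so we can arrange that $Y_0=Y$.

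(i) One inclusion is displayed above. Conversely, if $p\gamma=p$, then $\gamma$ is a deck transformation, so $\gamma\in G$. If $p\gamma=\sigma p$, then $\sigma Y=Y$, so there is some $\gamma_0\in\Gamma\setminus G$. Then $p\gamma\gamma_0=p$, so $\gamma\in\Gamma$.

(ii) Take disjoint small balls of equal radius about the points of $\varphi^{-1}(y)$. Their union is the full preimage of a neighbourhood $U_y$ of $y$. Fix a lift of the base point, lying in the ball centred at $w$, say. A loop over $U_y$ lifts to a path that stays in this ball. Its monodromy therefore preserves the ball and lies in the stabilizer $G_w$, which has order $r(y)$. ∎

## 3. Proof of Theorem B

Use $h$ to identify the two pairs, so that $O$ and $O'$ share $M$, $\widehat M$ and $\sigma$. Fix a point $x$. Choose linear charts $(B,\Gamma,\varphi)$ of $O$ and $(B',\Gamma',\varphi')$ of $O'$ at $x$ with $U:=\varphi(B)\subset\varphi'(B')$. Put $W=\varphi'^{-1}(U)$.

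The set $W$ is connected. Indeed, its component $W_0$ through $0$ is $\Gamma'$-invariant, so $\varphi'(W_0)$ and $\varphi'(W\setminus W_0)$ are disjoint open sets covering the connected set $U$. Thus $(W,\Gamma',\varphi')$ is a chart of $O'$ over $U$.

Choose a component $Y$ of the part of $\widehat M$ over $U\setminus E$. Lemma 1 gives two connected regular coverings

$$B^\circ\xrightarrow{\ p\ }Y\xleftarrow{\ p'\ }W^\circ ,$$

where $W^\circ=W\setminus\varphi'^{-1}(E)$. Their deck groups $G$ and $G'$ have orders $r(x)$ and $r'(x)$.

Let $\mu\colon\pi_1(Y)\to G'$ be the monodromy of $p'$. For any base point, it is surjective with kernel $p'_*\pi_1(W^\circ)$. Below, $U_y$ denotes the neighbourhood given by Lemma 1(ii) for $p'$.

### Part (a)

Let $y\in U$ lie in the $O$-stratum of $x$, so that $y=\varphi(z)$ with $z$ fixed by $\Gamma$. The contractions

$$u\mapsto z+t(u-z),\qquad 0<t\le1,$$

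are injective and commute with $\Gamma$. They therefore preserve stabilizers and map $B^\circ$ into itself. They descend to maps of $Y=B^\circ/G$ that are homotopic to the identity.

For small $t$, the image of this map lies over $U_y$. With a base point in that image, every element of $\pi_1(Y)$ is thus represented by a loop over $U_y$. By Lemma 1(ii), the image of $\mu$ lies in a subgroup of $G'$ of order $r'(y)$. Since $\mu$ is onto, $r'(y)=|G'|=r'(x)$.

So $r'$ is locally constant, and hence constant, on each stratum of $O$.

### Part (b)

Assume that $r=r'$.

*The two coverings are isomorphic.* Let $m$ be a meridian about $z\in L$, as in (G2), and put $y=\varphi(z)$. Take $m$ small enough to lie over $U_y$. The subspace $\operatorname{Fix}\Gamma_z$ belongs to $\mathcal S$ and contains $z$, so it equals $L$. Hence $G_z$ is a group of rotations of the plane $L^\perp$, of order $r(y)$.

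It follows that $p\circ m=c^{r(y)}$, where the loop $c$ is the image of an arc of $m$ of angle $2\pi/r(y)$. By Lemma 1(ii), $\mu(c)$ lies in a group of order $r'(y)=r(y)$. Lagrange's theorem gives $\mu(p\circ m)=1$. By (G2),

$$p_*\pi_1(B^\circ)\subset\ker\mu=p'_*\pi_1(W^\circ).$$

Both subgroups have index $r(x)=r'(x)$ in $\pi_1(Y)$, so they are equal. There is therefore a homeomorphism $F\colon B^\circ\to W^\circ$ with $p'F=p$. In particular $\varphi'F=\varphi$. By Lemma 1(i), $F\Gamma F^{-1}=\Gamma'$.

*The isomorphism extends to the charts.* Let $z\in B$, and take disjoint $\varepsilon$-balls in $W$ about the points of $\varphi'^{-1}(\varphi(z))$. Their union is the full preimage of a neighbourhood of $\varphi(z)$. So it contains $F(A^\circ)$ for every sufficiently small ball $A$ about $z$. By (G1), $F(A^\circ)$ is connected, so it lies in just one of the $\varepsilon$-balls.

Letting $\varepsilon\to0$ shows that $F$ has a limit in $W$ at $z$. Thus $F$ extends continuously to a map $B\to W$. The same argument extends $F^{-1}$ to a map $W\to B$. By density, the extensions are mutually inverse and still satisfy $\varphi'F=\varphi$ and $F\Gamma F^{-1}=\Gamma'$.

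So $F$ is an equivariant homeomorphism of charts that lifts $h$ near the arbitrary point $x$. ∎

## 4. Proof of Theorem A

Decreasing $k$ only enlarges the class, so assume $k<0$.

A closed subset $Z$ of an Alexandrov space $X$ is *extremal* [PP] if the following holds. Whenever $q\in X\setminus Z$ and the restriction of $d_q=d(q,\cdot)$ to $Z$ has a local minimum at $x$,

$$\limsup_{y\to x,\ y\in X}\frac{d_q(y)-d_q(x)}{d(x,y)}\le0 .$$

The empty set is extremal. We use the following published results.

* **Comparison** [BGP; BBI, Chapter 10]. A closed Riemannian $n$-orbifold with $\sec\ge k$ is an $n$-dimensional Alexandrov space of curvature $\ge k$, with space of directions $S^{n-1}/\Gamma_x$ at $x$. In particular, Toponogov's hinge comparison holds.
* **Compactness** [BBI, 10.7.2 and 10.10.11; Pe, 4.1.3]. A sequence of compact $n$-dimensional Alexandrov spaces with curvature $\ge k$, diameter $\le D$ and volume $\ge v$ has a subsequence converging in the Gromov–Hausdorff sense to a compact $n$-dimensional Alexandrov space. Limits of extremal subsets are extremal.
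* **Stability** (Perelman, Kapovitch [K, Theorem 9.2]). If $X_i\to X$ is such a convergent sequence, and extremal subsets $Z_i\subset X_i$ converge to an extremal subset $Z\subset X$, then the pairs $(X_i,Z_i)$ and $(X,Z)$ are homeomorphic for all large $i$.

Both parts of the next lemma are essentially known; see Stanhope [S] and Perelman–Petrunin [PP, 4.2]. We give direct proofs. Let $K$ be a closed ball of radius $D$ in the hyperbolic $n$-space of curvature $k$, and put $N=\operatorname{vol}(K)/v$.

**Lemma 2.** *If $O$ is as in Theorem A, then $|\Gamma_x|\le N$ for all $x$, and $E$ is extremal in $|O|$.*

*Proof.* Let $\Gamma_x$ act orthogonally on $K$ about its centre. For each $y\in|O|$ choose a shortest path from $x$ to $y$. Its length and initial direction are the polar coordinates of a point of $K/\Gamma_x$. By hinge comparison, the resulting map $|O|\to K/\Gamma_x$ does not decrease distances. Comparing Hausdorff measures gives $v\le\operatorname{vol}(K)/|\Gamma_x|$.

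Now suppose that $q\notin E$ and that $d_q|_E$ has a local minimum at $x$. Take a linear chart $(B,\Gamma,\varphi)$ at $x$ in normal coordinates, with Riemannian distance $\tilde d$. Choose $a\in B\setminus\{0\}$, very close to $0$, with $\varphi(a)$ on a shortest path from $x$ to $q$. The function

$$f(z)=d(q,\varphi(a))+\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\tilde d(\gamma a,z)$$

is $\Gamma$-invariant and smooth near $0$. By the triangle inequality $f\ge d_q\circ\varphi$, with equality at $0$.

Since $\varphi(B\cap\operatorname{Fix}\Gamma)\subset E$, the restriction of $f$ to $\operatorname{Fix}\Gamma$ has a local minimum at $0$. So $\nabla f(0)$ is orthogonal to $\operatorname{Fix}\Gamma$. By invariance it also lies in $\operatorname{Fix}\Gamma$, so it vanishes. Hence

$$d_q(\varphi(z))\le f(z)=d_q(x)+o(|z|).$$

As $d(x,\varphi(z))=|z|$ for small $z$, the set $E$ is extremal. ∎

*Proof of Theorem A.* Suppose that $O_1,O_2,\dots$ satisfy the bounds and that no two are orbifold homeomorphic. Write $E_i$ and $r_i$ for the corresponding sets and functions.

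Pass to a subsequence along which the spaces $|O_i|$ converge and the compact sets $E_i$ either converge or are all empty. By Lemma 2 and stability, after discarding finitely many terms there are homeomorphisms of pairs

$$h_i\colon(|O_1|,E_1)\to(|O_i|,E_i).$$

By Theorem B(a), each function $r_i\circ h_i$ is constant on each of the finitely many strata of $O_1$. By Lemma 2, its values are positive integers not exceeding $N$. There are only finitely many such functions, so $r_i\circ h_i=r_j\circ h_j$ for some $i\ne j$.

By Theorem B(b), the map $h_j\circ h_i^{-1}\colon O_i\to O_j$ is an orbifold homeomorphism. This is a contradiction. ∎
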